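\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}

\begin{document}

\baselineskip 0.2in
\parskip 0.1in
\parindent 0.0in

\title{{\bf Gathering in Spite of Byzantine and Delay Faults:\\ Optimal Resilience in Polynomial Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Labeled mobile agents are scattered in an unknown anonymous network, in which they move in synchronous rounds. Up to $f$ of them are {\em Byzantine}: they move arbitrarily, lie, and may show a different label in every round. The other agents, called {\em good}, must come to one node and simultaneously declare that they have done so. The minimum number of good agents for which this can be done deterministically is known to be $f+1$ if the size $n$ of the network is given, and $f+2$ if it is not. The known algorithms attaining these thresholds take time exponential in $n$ and in the labels. Polynomial time has been achieved only with $\Omega(f^2)$ good agents.

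We show that both thresholds can be attained in a number of rounds {\em polynomial} in $n$ and in the {\em length} of the labels. This solves an open problem of Bouchard, Dieudonn\'e and Ducourthial. Our algorithm also withstands delay faults. If each good agent can be held back for up to $c$ consecutive rounds, for a known $c$, the bound on time is multiplied by $c+1$ and the bound on the number of edge traversals does not change. If $c$ is unknown and $f\geq 2$, no number of good agents is sufficient.
\end{abstract}

\section{Introduction}

\subsection{The background}

Mobile agents that can talk only when they are at the same place must find each other before they can cooperate. This task is called {\em rendezvous} for two agents and {\em gathering} for a larger team. Without faults it can be done deterministically in polynomial time in every network. A basic question is how much faulty behavior can be tolerated without losing this efficiency.

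Two kinds of faults of agents are relevant here. A {\em delay fault} \cite{CDLP} prevents an agent from making a move that it intended to make. A {\em Byzantine fault} \cite{DPP} hands the agent over to an adversary. For Byzantine faults it has been known for a decade exactly how many good agents are needed, but the known polynomial algorithm requires about the square of this number. We close this gap, in a model that allows both kinds of faults at once.

\subsection{The model and the problem}

We use the model of Byzantine gathering from \cite{BDD,DPP}, to which we add the bounded adversarial delay faults of \cite{CDLP}.

The network is a simple connected undirected graph with $n\geq 2$ nodes; $n$ is called its {\em size}. Nodes carry no identifiers. At a node of degree $d$ the incident edges have port numbers $0,\dots,d-1$, and the two port numbers of an edge are unrelated. An agent sees the degree of its current node and the port by which it entered. It cannot leave marks.

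The agents start at pairwise different nodes, so there are at most $n$ of them. At most $f$ are Byzantine and the others are good. Good agents have distinct positive integer labels and run the same deterministic algorithm. Each of them knows $f$ and its own label. It does not know the graph, the number of agents or the other labels. We consider two scenarios: either the good agents are given a common upper bound on $n$, or they know nothing about $n$. As in \cite{BDD,CDLP,DPP}, memory and local computation are not restricted.

Time runs in synchronous rounds. A good agent is dormant until it is woken up by the adversary or by the visit of another agent. At least one good agent is woken up. The {\em clock} of an agent shows the number of rounds elapsed since its wake-up. In each round every awake agent shouts one message, which includes one label, and all awake agents at a node hear the multiset of the messages shouted there. Then each agent either stays or attempts to cross an edge. Agents at different nodes, or crossing the same edge, do not perceive each other. A good agent always shows its own label. The moves, messages and labels of Byzantine agents are chosen in each round by an adversary who knows everything. In particular they can impersonate good agents. Such agents are called {\em strongly} Byzantine in \cite{DPP}.

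The adversary can also make an attempted move of a good agent fail, in which case the agent stays where it is and notices the failure. This can happen to an agent in at most $c$ consecutive rounds. Except in Section~\ref{sec:unknown}, the {\em fault bound} $c\geq 0$ is known to the agents. For $c=0$ we get the model of \cite{BDD,DPP}.

An algorithm achieves {\em gathering} if all good agents declare termination and stop, in the same round and at the same node. Its {\em time} is the number of rounds from the wake-up of the earliest good agent to the declaration. Its {\em cost} is the total number of edge traversals by good agents.

\subsection{Our results}

Let $\lambda$ be the $(f+1)$st smallest label of a good agent, and let $|\lambda|$ be the length of its binary representation. Our main result, Theorem~\ref{th:main}, is a deterministic algorithm that achieves gathering in every graph
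\begin{itemize}
\item with at least $f+1$ good agents that know an upper bound $m$ on $n$, in time $(c+1)\cdot{\rm poly}(m,|\lambda|)$;
\item with at least $f+2$ good agents that know nothing about $n$, in time $(c+1)\cdot{\rm poly}(n,|\lambda|)$.
\end{itemize}
The polynomials do not depend on $f$ or $c$, and the cost satisfies bounds of the same form without the factor $c+1$. By the lower bounds of \cite{DPP}, in either scenario gathering cannot be guaranteed with one good agent fewer, even for $c=0$ and with unlimited time. Thus polynomial time requires no loss of resilience. The case $c=0$ answers the question with which \cite{BDD} concludes.

We also show that the knowledge of $c$ cannot be dropped. For $f\geq 2$ and an unknown fault bound, gathering is impossible however many good agents there are (Proposition~\ref{prop:imp}).

The degrees of our polynomials are very large constants, and we have not tried to optimize them. Our bounds concern rounds and edge traversals, the usual measures for this problem. One of the procedures chooses its moves by an exhaustive local computation.

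\subsection{Related work}

Deterministic rendezvous is surveyed in \cite{Pe}. For two fault-free labeled agents, polynomial algorithms were given in \cite{DFKP,KM,TSZ}, and nearly tight bounds were recently obtained in \cite{Pa}. Asynchronous rendezvous, where meetings inside edges are allowed, is possible at polynomial cost \cite{DPV}.

Delay faults were introduced by Chalopin, Dieudonn\'e, Labourel and Pelc \cite{CDLP}, for two agents that both follow the algorithm. They obtained polynomial cost for random faults and for adversarial faults with an unknown bound. They also showed that unbounded adversarial faults make rendezvous impossible in rings of unknown size.

Byzantine gathering was introduced by Dieudonn\'e, Pelc and Peleg \cite{DPP}. For {\em weakly} Byzantine agents, which cannot lie about their labels, they gave polynomial algorithms with the optimal number of good agents; see \cite{HNOI} for a faster algorithm with larger teams. The algorithms of \cite{DPP} for this case blacklist labels that misbehave, which is of no use when labels can be forged. For strongly Byzantine agents, \cite{DPP} gives the lower bounds $f+1$ (known size) and $f+2$ (unknown size), and exponential algorithms for $2f+1$ and $4f+2$ good agents, respectively. Bouchard, Dieudonn\'e and Ducourthial \cite{BDD} matched both lower bounds. Their algorithms enumerate initial configurations and take time exponential in $n$ and in the labels. They asked whether polynomial time is possible with the same numbers of good agents.

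To our knowledge, the only previous polynomial algorithm for strongly Byzantine agents in this model is due to Bouchard, Dieudonn\'e and Lamani \cite{BDL}. It needs $5f^2+6f+2$ good agents, which are given $\lceil\log\log n\rceil$. In three other respects it asks for less than our algorithm: it does not use the value of $f$, agents may share starting nodes, and its time depends on the smallest good label rather than on $\lambda$. Miller and Saha \cite{MS} obtained polynomial time with $f+1$ good agents in a stronger model, in which an agent sees the graph and the other agents up to a distance equal to the radius of the graph.

Several of our tools come from earlier work. Searching for waiting agents while discarding refuted locations is used in \cite{BDL}. Our termination tests rely, like the towers of \cite{BDD}, on a crowd that cannot be at two nodes at once. Exploration with a stationary token is from \cite{CDK}, and agents play the role of the token in \cite{BDD,DPP}. The rule by which agents choose their proposals in Section~\ref{sec:assemble} is a form of the halving algorithm of online learning (see \cite{Li}). The main new ingredient is the way in which two halves of the team take turns in concentrating each other.

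\section{Preliminaries}\label{sec:prelim}

Put $\gamma=c+1$. A good agent repeats each attempted move until it succeeds, so an edge traversal takes at most $\gamma$ rounds. Logarithms are binary.

We use the following consequence of Reingold's construction \cite{Re} of universal exploration sequences \cite{Ko}. There is a polynomial $P$ and, for every $N$, a deterministic procedure that makes $P(N)$ edge traversals in any graph, and visits all nodes if the size of the graph is at most $N$. We assume that $P$ is increasing and that $P(N)\geq\max(N,11)$. We write $P$ for $P(N)$ when $N$ is clear. The procedure always begins as if its starting node $v$ had been entered by port 0, so that its route depends only on $v$. For $0\leq j\leq P$, let $X_j(v)$ be the node reached after $j$ traversals. Going from $v$ to $X_j(v)$ along this route is called {\em making jump $j$}. If $n\leq N$, then for any nodes $v$ and $z$ some jump leads from $v$ to $z$.

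Let $\Pi_N$ be the set of the first $N^3$ primes. Its elements are bounded by a polynomial in $N$.

\begin{lemma}\label{lem:primes}
Any set of at most $N$ positive integers smaller than $2^N$ has pairwise different residues modulo some prime in $\Pi_N$.
\end{lemma}

\begin{proof}
The product of the positive pairwise differences is smaller than $2^{N^3}$, so it has fewer than $N^3$ prime divisors.
\end{proof}

In the rest of this section we build a layer that hides the delay faults and the differences between clocks. Our algorithm works in {\em phases} indexed by $N=2,4,8,\dots$. Phase $N$ consists of {\em steps}, whose number depends only on $N$ and is bounded by a polynomial in $N$. In a step an agent first travels to some node, its {\em destination}. There it may {\em announce} a word, and it obtains a multiset of words, called its {\em view}.

A travel is of one of two kinds. The first kind is a closed tour of length polynomial in $N$, used only in Section~\ref{sec:gather}. In the second kind, the agent may go back to a node that it occupied at the beginning of an earlier step of the phase, and then it may make one jump. For each such node it stores an {\em address}, which is a sequence of jumps leading there from the node where it began the phase. It goes back by retracing the address of its current node and following the stored address. A step increases the maximum length of an address by at most $P$. Hence there is a polynomial $\Lambda$ such that every travel of phase $N$ has length at most $\Lambda=\Lambda(N)$.

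Let $\Delta=\gamma N$. Every step of phase $N$ lasts $W=\gamma\Lambda+(2N+3)\Delta+1$ rounds. Each message of a good agent contains its clock. Two clock values heard in a round are {\em linked} if they differ by at most $\Delta$. The {\em floor} of an agent in this round is the smallest value that is connected to its own clock by a chain of links. Announcements are tagged with $N$, and those with another tag are ignored.

{\bf Execution of a step} that begins when the clock of the agent shows $\tau$

Let $T=\tau+\gamma\Lambda+\Delta$. Travel to the destination and stay there until the end of the step. From clock value $\tau+\gamma\Lambda$ on, include the announcement, if any, in every message.

In the first round of the step in which the floor is at least $T$, begin an {\em observation} lasting $(N+1)\Delta+1$ rounds. The multiplicity of a word in the view is the minimum, over the rounds of the observation, of the number of announcements of this word heard in that round. The view is obtained in the last round of the observation. If the observation is not completed within the step, the view is empty.
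\hfill $\diamond$

A view is always contained in what the agent hears in a single round. Hence it has at most $n$ elements, and any word that occurs in it $f+1$ times has been announced by a good agent in phase $N$.

We call phase $N$ {\em regular} if $n\leq N$, all good agents wake up at most $\Delta$ rounds after the earliest of them, and no good agent stops in an earlier phase.

\begin{lemma}\label{lem:step}
Every step of a regular phase has the following properties.
\begin{enumerate}
\item Good agents with the same destination obtain the same view, in the same round. We call it the view at this node.
\item The view at a node contains, with multiplicities, the announcements of all good agents with this destination. We call its remaining elements forged.
\item The views at all destinations together contain at most $f$ forged elements.
\item All travels of this step end before any travel of the next step begins.
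\end{enumerate}
\end{lemma}

\begin{proof}
Number the rounds by the clock of the earliest good agent. In round $t$ all good clocks lie between $t-\Delta$ and $t$. Let $I$ be the interval of rounds from $T$ to $T+2(N+1)\Delta=\tau+W-1$. Throughout $I$, every good agent is at its destination and makes its announcement for this step. This gives property 4.

There are at most $N$ agents, so the floor of an agent whose clock shows $t$ lies between $t-N\Delta$ and $t$. Therefore every observation begins between round $T$ and round $T^*=T+(N+1)\Delta$. It follows that every observation is contained in $I$ and contains round $T^*$. This gives property 2.

During $I$, two good agents with the same destination hear the same messages, and their clocks are linked. Hence they have the same floor and begin their observations together, which gives property 1. Finally, the forged elements of the view at a node are announced in round $T^*$ by distinct Byzantine agents located at this node. Since $T^*$ is the same for all nodes, property 3 follows.
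\end{proof}

\section{Assembling a good majority}\label{sec:assemble}

Fix a phase $N$. The good agents with labels smaller than $2^N$ are called {\em participants}, and their number, which they do not know, is denoted by $h$. In this section we construct procedure {\tt Assemble}. If the phase is regular and $h>f$, it brings all participants to one node in polynomially many steps. The other good agents do not move and announce nothing during this procedure.

For a set $U$ of participants, a {\em group} of $U$ is a nonempty set consisting of all agents of $U$ located at some node. We say that $U$ is {\em $s$-heavy} if at least $h/6$ of its agents belong to groups of size at least $s$.

The idea is as follows. Groups that hear different sets of labels can be given different instructions, and among polynomially many instructions there is one that brings two such groups together. The agents cannot tell which instruction worked, because Byzantine agents can fake a meeting. So they have to continue recursively from every outcome. Gathering everybody in this way takes exponential time, and we can afford only a recursion of constant depth.

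We therefore split the participants into two teams, the {\em guides} and the {\em seekers}. Suppose that the guides are $s$-heavy. They run a recursion of constant depth, in one branch of which a large constant multiple of $s$ guides stand at one node. Such a crowd, a {\em beacon}, is expensive to fake. In every branch the seekers look for a beacon, in a way that never splits any of their groups. Wrong branches thus do no harm. In the right branch the adversary can keep the seekers away from the true beacon only by concentrating them at a few false ones. Either way the seekers become $2s$-heavy, although nobody knows in which branch this happened. The recursion is then over, and the teams exchange roles. After $O(\log h)$ exchanges a beacon contains a constant fraction of all participants, and one more recursion of constant depth completes the task.

\subsection{The algorithm}

All loops below have fixed numbers of iterations. An agent that has nothing to do in a step stays where it is and announces nothing. Thus all agents go through the same sequence of steps.

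We first define a {\em search with threshold $\theta$}. An agent starting a search at node $v$ sets a pointer $j$ to $0$. In each {\em search step} it goes to $X_j(v)$ and, if it is a participant, announces {\tt here}. A node is {\em crowded} in this step if the view at it contains {\tt here} at least $\theta$ times. The step is {\em successful} for the agent if its destination is crowded. Otherwise the agent increases $j$ by one, unless $j=P$.

The first procedure tests whether the participants are together. Its parameter is a guess of $h$.

{\bf Procedure} {\tt Check}$(\kappa)$

Perform $P+1$ steps of a new search with threshold $\kappa$. In one more step, without moving, announce {\tt sure} if all these steps were successful. If the view contains {\tt sure} at least $\kappa$ times, then {\em settle}, i.e., do not move and announce nothing until the end of {\tt Assemble}.
\hfill $\diamond$

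The second procedure is the recursion. Its parameters are a set $U$ of participants, a depth $d$ and a procedure $Y$. Every participant knows whether it belongs to $U$. Participants outside $U$ act only within the executions of $Y$.

{\bf Procedure} {\tt Branch}$(U,d,Y)$

If $d=0$, execute $Y$. Otherwise proceed as follows.

In one step, each agent of $U$ announces its label. It stores its current node $v$ and its {\em name}, which is the set of positive integers smaller than $2^N$ that occur in its view. The name is written as a string of $N^2$ bits, by listing its elements in increasing order on $N$ bits each and padding with zeros. (If there are more than $N$ elements, which is impossible in a regular phase, the string is truncated.)

{\bf for} all pairs $(i,j)$ with $1\leq i\leq N^2$ and $0\leq j\leq P$ {\bf do}\\
\hspace*{1cm}each agent of $U$ goes back to $v$ and, if bit $i$ of its name is 1, makes jump $j$;\\
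\hspace*{1cm}execute {\tt Branch}$(U,d-1,Y)$.
\hfill $\diamond$

The variables are local to a call. In particular, all iterations of the loop use the same names, so the adversary cannot adapt them to the pair $(i,j)$. The recursive calls made in the loop are the {\em children} of the call.

The third procedure completes the task once a large crowd exists.

{\bf Procedure} {\tt Finish}$(\kappa)$

Store the current node and start a search with threshold $\kappa/36$.

{\bf repeat} $NP+1$ times\\
\hspace*{1cm}perform the next step of this search;\\
\hspace*{1cm}execute {\tt Branch}$(U,70,{\tt Check}(\kappa))$, where $U$ is the set of all participants.

Go back to the stored node.
\hfill $\diamond$

In the fourth procedure the seekers look for a beacon. An ordinary search would not do, because agents that meet have different pointers and may separate later. Instead, the seekers at a node vote on the jumps that they will try together. As Byzantine agents also vote, a seeker may be led to nodes that it did not choose, and it must not lose what it has learned when this happens. For this purpose it keeps a set of hypotheses.

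A {\em hypothesis} is a triple $(H,x,y)$, where $H$ is a simple connected graph with port numbers on a node set $\{1,\dots,n'\}$, with $2\leq n'\leq N$, and $x,y$ are nodes of $H$. It stands for the assumption that the network is $H$, the seeker began the current stage at $x$, and the beacon is at $y$. The graph $H$ is determined by an $N\times N$ table with entries in $\{0,\dots,N\}$, giving the neighbor behind each port of each node. So the number of hypotheses is at most $N^2(N+1)^{N^2}<e^{2N^3}$. Put $Q=2N^3(P+1)$.

{\bf Procedure} {\tt Merge}$(s)$

The procedure has $N$ {\em stages}, each made of $NQ$ {\em cycles}. A cycle consists of one voting step and 12 testing steps. The guides never move. They announce {\tt beacon} in the testing steps and nothing in the voting steps. At the beginning of each stage, every seeker regards all hypotheses as {\em alive}. A seeker that begins a cycle at node $v$ acts as follows.

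{\em Voting.} Each earlier cycle of the stage has displaced the seeker by one known jump. For a hypothesis $(H,x,y)$, let $x'$ be the node of $H$ reached from $x$ by these jumps. The hypothesis {\em predicts} $j\in\{0,\dots,P\}$ if jump $j$ leads from $x'$ to $y$ in $H$. The seeker announces its {\em proposal}, which is the value predicted by the largest number of alive hypotheses. Its {\em shortlist} $j_1<\dots<j_{12}$ consists of the 12 elements of $\{0,\dots,P\}$ with the largest multiplicities, possibly zero, in its view. All ties are broken in favor of smaller values.

{\em Testing.} In the $i$th testing step, unless it has already halted in this cycle, the seeker goes to $X_{j_i}(v)$ and announces nothing. If its view contains {\tt beacon} at least $576s$ times, it {\em halts}, i.e., stays there until the end of the cycle. Otherwise $j_i$ is {\em refuted}, and the hypotheses predicting $j_i$ cease to be alive. The next cycle begins at the last node tested.
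\hfill $\diamond$

We can now put the pieces together.

{\bf Procedure} {\tt Assemble}

{\bf for} $\kappa=N$ {\bf downto} $1$ {\bf do}\\
\hspace*{1cm}{\bf for} all $p\in\Pi_N$ and $q\in\{1,\dots,p\}$ {\bf do}\\
\hspace*{2cm}let $A$ be the set of participants whose label modulo $p$ is smaller than $q$;\\
\hspace*{2cm}let $B$ be the set of the other participants;\\
\hspace*{2cm}{\bf for} $i=0$ {\bf to} $\log N$ {\bf do}\\
\hspace*{3cm}let the set $U$ of guides be $A$ for even $i$ and $B$ for odd $i$;\\
\hspace*{3cm}let the other participants be the seekers;\\
\hspace*{3cm}execute {\tt Branch}$(U,575,Y)$, where $Y$ is {\tt Merge}$(2^i)$ followed by {\tt Finish}$(\kappa)$.
\hfill $\diamond$

Every loop has polynomially many iterations, and both recursions have constant depth. Hence the number of steps of {\tt Assemble} is polynomial in $N$.

\subsection{Correctness and analysis}

Throughout this subsection the phase is regular. We begin with a property of searches.

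\begin{lemma}\label{lem:search}
Suppose that a node $z$ is crowded in all steps of a search performed by a good agent. Then at most $P$ of these steps are unsuccessful. If moreover no other node is crowded in any of them, then the destination of the agent in search step $P+1$ is $z$.
\end{lemma}

\begin{proof}
Let the search start at $v$, and let $j^*\leq P$ be the smallest index with $X_{j^*}(v)=z$. The pointer never passes $j^*$, and it increases at every unsuccessful step. If only $z$ is crowded, the pointer reaches $j^*$ after exactly $j^*$ steps.
\end{proof}

In the rest of this subsection we assume that $h>f$. Note that $h\leq n\leq N$. Only participants make announcements, so Lemma~\ref{lem:step} gives the following.

\begin{quote}
$(*)$ In each step, the views at all destinations together contain fewer than $h$ forged elements, and fewer than $2h$ elements in total.
\end{quote}

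\begin{lemma}\label{lem:check}
Consider an execution of {\tt Check}$(\kappa)$ with $\kappa\geq h$, before which no participant has settled. If some participant settles in it, then all participants do, at the same node. If $\kappa=h$ and all participants begin it at the same node, then they settle.
\end{lemma}

\begin{proof}
Suppose that a participant settles. Since $\kappa>f$, some participant announced {\tt sure}. This participant stayed at one node $z$, which was crowded in all $P+1$ search steps. By $(*)$, two nodes cannot be crowded in the same step. By Lemma~\ref{lem:search}, all participants end the search at $z$. They obtain the same view in the last step, so they all settle. Under the assumptions of the second statement, all search steps are successful and all $h$ participants announce {\tt sure} at the same node.
\end{proof}

\begin{lemma}\label{lem:branch}
Consider a call of {\tt Branch}$(U,d,Y)$ with $d\geq 1$, by the end of which no participant has settled, and consider the groups of $U$ at its beginning.
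\begin{enumerate}
\item All members of a group get the same name, and they are together at the beginning of every child.
\item Any two groups with different names are together at the beginning of some child.
\item If $t$ groups, with $w$ members in total, have the same name, then $(t-1)w<h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Members of a group have the same view, so they store the same node and the same name. This gives statement 1.

If two names differ, then for some $i$ one of them has bit $i$ equal to 1 and the other has it equal to 0. Some jump $j$ leads from the node of the first group to the node of the second. The child corresponding to $(i,j)$ satisfies statement 2.

In statement 3, the common name contains the labels of all $w$ members. Each of these labels occurs in $t$ views, and it is forged in $t-1$ of them. The inequality follows from $(*)$.
\end{proof}

\begin{lemma}\label{lem:finish}
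If at least $h/36$ participants are at one node at the beginning of {\tt Finish}$(h)$, then some participant has settled by its end.
\end{lemma}

\begin{proof}
Suppose that nobody has settled by then, and let $z$ be the node in question. By induction on the steps of the search started by {\tt Finish}, the participants that began at $z$ keep their pointers at 0, and $z$ is crowded in each of these steps. By Lemma~\ref{lem:search}, at most $hP\leq NP$ of these steps are unsuccessful for somebody. So one of them is successful for everybody. In this step the view at the node of every group has at least $h/36$ elements, and by $(*)$ there are at most 71 groups.

Consider the recursion that follows this step. If one of its calls with $d\geq 1$ begins with $t\geq 2$ groups, then they do not all have the same name, by statement 3 of Lemma~\ref{lem:branch} with $w=h$. By statements 1 and 2, some child begins with at most $t-1$ groups. If $t=1$, then every child begins with one group. The depth is 70, so some execution of {\tt Check}$(h)$ begins with one group. By Lemma~\ref{lem:check} the participants settle, a contradiction.
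\end{proof}

The next lemma shows that a heavy team forms a beacon in some branch.

\begin{lemma}\label{lem:beacon}
Suppose that $U$ is $s$-heavy at the beginning of {\tt Branch}$(U,575,Y)$ and that no participant has settled by its end. Then at the beginning of some execution of $Y$ there is a group of $U$ of size at least $\min(576s,h/36)$.
\end{lemma}

\begin{proof}
We show by induction on $r=0,\dots,575$ that, at the beginning of some call with $d=575-r$, there is a group of $U$ of size at least $\min((r+1)s,h/36)$. This holds for $r=0$. By statement 1 of Lemma~\ref{lem:branch}, the set $U$ is $s$-heavy at the beginning of every call of the recursion.

Consider a call with the required property for some $r<575$, and let $C$ be a largest group at its beginning. If $|C|\geq h/36$, any child will do. Otherwise $(r+1)s\leq |C|<h/36$. The groups of size at least $s$ have $w\geq h/6$ members in total, and each has fewer than $h/36$, so there are $t\geq 7$ of them. Since $(t-1)w\geq h$, they do not all have the same name. Hence one of them has a name different from that of $C$. At the beginning of some child these two groups are together, and they have at least $(r+2)s$ members.
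\end{proof}

We now come to the key lemma.

\begin{lemma}\label{lem:merge}
Consider an execution of {\tt Merge}$(s)$ before which no participant has settled.
\begin{enumerate}
\item Seekers that are together at the beginning of a cycle are together at its end.
\item If there are at least $h/3$ seekers and some node $z$ holds at least $576s$ guides, then the set of seekers is $2s$-heavy at the end of the execution.
\end{enumerate}
\end{lemma}

\begin{proof}
The shortlist and the decisions to halt depend only on views. Hence seekers that begin a cycle together have the same destination in each of its steps, even if their proposals differ. This proves statement 1.

Consequently, from one cycle to the next the partition of the seekers into groups can change only by unions of groups. This can happen at most $N-1$ times, so there is a stage in which it does not happen. Fix such a stage. Different groups end each of its cycles at different nodes. All members of a group begin the stage with the same alive hypotheses and obtain the same views, so in each cycle they make the same proposal.

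{\bf Claim.} In some cycle of this stage, no group refutes its own proposal.

Consider one group. Since $n\leq N$, some hypothesis correctly describes the network, the node at which the group began the stage, and the node $z$. Whenever this hypothesis predicts $j$, a test of $j$ takes place at $z$, where the group halts. So this hypothesis stays alive throughout the stage.

In each cycle, every hypothesis predicts at least one of the $P+1$ values, because its graph is connected and has size at most $N$. Hence the proposal is predicted by at least a fraction $1/(P+1)$ of the hypotheses alive at the beginning of the cycle. If the group refuted its own proposal in $Q$ cycles, the number of alive hypotheses would become smaller than
$$e^{2N^3}\left(1-\frac{1}{P+1}\right)^{Q}\leq 1,$$
which is impossible. So each group does this in fewer than $Q$ cycles. There are at most $N$ groups and $NQ$ cycles, which proves the claim.

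Consider the cycle given by the claim. Call a group {\em outvoted} if its proposal is not on its shortlist. A group that is not outvoted halts in this cycle, since otherwise it would refute its whole shortlist, including its proposal.

Let $C$ be an outvoted group. Its proposal occurs at least $|C|$ times in its view, hence so does each of the 12 values on its shortlist. No good agent at this node announced any of these values. Thus this view has at least $12|C|$ forged elements. By $(*)$, the outvoted groups have fewer than $h/12$ members in total.

Groups that halt in the same testing step do so at different nodes, because they end the cycle where they halt. The view at each of these nodes has at least $576s$ elements. By $(*)$, the number of groups that halt in the cycle is smaller than
$$12\cdot\frac{2h}{576s}=\frac{h}{24s}.$$
Those of them that have size smaller than $2s$ have fewer than $h/12$ members in total.

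Altogether, fewer than $h/6$ seekers belong to groups of size smaller than $2s$. There are at least $h/3$ seekers, so they form a $2s$-heavy set. By statement 1, this remains true at the end of the execution.
\end{proof}

\begin{theorem}\label{th:assemble}
In a regular phase with more than $f$ participants, all participants are at the same node at the end of procedure {\tt Assemble}.
\end{theorem}

\begin{proof}
We may assume that $h\geq 2$. If a participant settles in an iteration with $\kappa\geq h$, then Lemma~\ref{lem:check}, applied to the first execution of {\tt Check} in which somebody settles, proves the theorem. Suppose for contradiction that nobody settles in these iterations.

Consider the iteration with $\kappa=h$. By Lemma~\ref{lem:primes}, the labels of the participants are distinct modulo some $p\in\Pi_N$. For this $p$ and a suitable $q$ we have $|A|=\lfloor h/2\rfloor$, so both $A$ and $B$ have at least $h/3$ elements. Consider the innermost loop for these values of $\kappa$, $p$ and $q$. At the beginning of its iteration 0 the set of guides is 1-heavy.

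Suppose that the set of guides is $2^i$-heavy at the beginning of iteration $i$. By Lemma~\ref{lem:beacon}, some execution of $Y$ begins with at least $\min(576\cdot 2^i,h/36)$ guides at one node. They are still there when {\tt Finish}$(h)$ begins, so by Lemma~\ref{lem:finish} there are fewer than $h/36$ of them. Hence there are at least $576\cdot 2^i$ of them. By Lemma~\ref{lem:merge}, this execution of {\tt Merge} makes the set of seekers $2^{i+1}$-heavy.

In the rest of iteration $i$, the seekers move only in executions of {\tt Finish}, which restore their positions, and in executions of {\tt Merge}, which do not split their groups. So they form a $2^{i+1}$-heavy set at the end of iteration $i$, and they are the guides of the next iteration, if any.

By induction, at the end of iteration $\log N$ there is a group of size at least $2N>h$. This is a contradiction.
\end{proof}

\section{Gathering with a known fault bound}\label{sec:gather}

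Theorem~\ref{th:assemble} does not yet allow the agents to stop. They know neither whether the phase is regular nor whether it has enough participants, and the agents with long labels have still to be collected.

The last two difficulties are resolved by one observation. After {\tt Assemble} in a regular phase, at most one node at a time can appear to hold $f+1$ participants. If $h>f$, this is because all true participants are together. If $h\leq f$, it is because at most $2f$ agents can claim to participate. To resolve the first difficulty, an agent needs an upper bound on $n$. If none is given, it obtains one by using $f+1$ other agents as a token.

\subsection{The algorithm}

Each good agent has a variable $m$. It is initialized to the given bound on $n$, if there is one, and is undefined otherwise. Each message of a good agent contains its {\em log}. This is the sequence of the sets of labels that it heard in the previous rounds of its current stay at its current node.

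The following procedure is a closed tour from the current node $v$. It tests whether the set $\{X_0(v),\dots,X_P(v)\}$ contains all neighbors of its elements.

{\bf Procedure} {\tt Survey}

Stage 1.\\
Make jump $P$, recording the exit port and the entry port of every edge, and retrace the route to $v$. If a node of degree at least $N$ was visited, quit the procedure.

Stage 2.\\
For all $0\leq i,j\leq P$ and every port of $X_i(v)$, let $w$ be the node behind this port and perform the following {\em probe} of $(w,j)$. Go to $X_i(v)$ and then to $w$. From $w$, try to follow the first $j$ recorded edges in reverse order, each time leaving by the recorded entry port and checking that the arrival is by the recorded exit port. Abort the probe if a port does not exist or a check fails. Otherwise the probe is {\em complete}; note the labels heard at its last node. In both cases retrace the whole route to $v$.

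Stage 3.\\
In the round of the last return to $v$, look for a set $S$ of $f+1$ labels with the following property: at least $f+1$ of the logs heard in this round report that all labels of $S$ were heard in each earlier round of the procedure. If there is none, quit; otherwise fix one. Call a probe {\em positive} if it is complete and all labels of $S$ were noted in it. If for every $w$ considered in Stage 2 some probe of a pair $(w,j)$ is positive, set $m:=P+1$.
\hfill $\diamond$

The tour has length $O(NP^3)$, so it can serve as the travel of one step. In the algorithm below, $F$ is an increasing polynomial such that $F(N)\geq N$ and phases $2,4,\dots,N$ together last at most $\gamma F(N)$ rounds.

{\bf Algorithm} {\tt Gather}

For $N=2,4,8,\dots$ execute phase $N$, which has five parts.

Part 1. Make jump $P$.

Part 2. Execute {\tt Assemble}.

Part 3. Perform two consecutive searches with threshold $f+1$, each of $P+1$ steps. All good agents take part, although only participants announce {\tt here}. An agent is {\em convinced} in this phase if all steps of its second search are successful.

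Part 4. For every $p\in\Pi_N$ and every $0\leq\rho<p$ there is one step. In this step, each participant whose label is congruent to $\rho$ modulo $p$ and whose variable $m$ is undefined executes {\tt Survey}.

Part 5. In one step, without moving, an agent announces {\tt done} if it is convinced, its variable $m$ is defined, and $N>F(2m)$. An agent that obtains a view containing {\tt done} at least $f+1$ times immediately declares termination and stops.
\hfill $\diamond$

The definition of $F$ is not circular, because the lengths of the phases do not depend on $F$. Phase $N$ has polynomially many steps, and each lasts at most $\gamma(\Lambda+(2N+3)N+1)$ rounds. Hence $F$ exists and can be chosen independently of $c$ and $f$.

\subsection{Correctness and analysis}

The first lemma holds in all phases, regular or not.

\begin{lemma}\label{lem:survey}
If a good agent sets its variable $m$ in procedure {\tt Survey}, then $n\leq m$. If $n\leq N$ and $f+1$ other good agents stay awake at $v$ throughout the procedure, then the agent does set $m$.
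\end{lemma}

\begin{proof}
Suppose that a set $S$ is fixed in Stage 3. At least one of the $f+1$ logs comes from a good agent, so all labels of $S$ were indeed shown at $v$ in each earlier round of the procedure. If in such a round they were all shown at another node as well, then each of them would be shown by two agents, at least one of which is Byzantine. An agent shows only one label in a round, so this would require $f+1$ Byzantine agents. Therefore a probe is positive if and only if it is complete and its last node is $v$.

If $w=X_j(v)$, then the probe of $(w,j)$ is complete and ends at $v$. Conversely, if it is complete and ends at $v$, then the first $j$ recorded exit ports lead from $v$ to $w$, so $w=X_j(v)$. Thus the test of Stage 3 succeeds if and only if $\{X_0(v),\dots,X_P(v)\}$ contains all neighbors of its elements. By connectivity, this means that it contains all nodes, in which case $n\leq P+1$.

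Under the assumptions of the second statement, all degrees are smaller than $N$ and the above set contains all nodes. The labels of the $f+1$ waiting agents have the property required in Stage 3, so some set $S$ is fixed and the test succeeds.
\end{proof}

\begin{lemma}\label{lem:regular}
No good agent declares termination in a phase $N\leq F(2n)$. A phase $N>F(2n)$ is regular, provided that no good agent declares termination in an earlier phase.
\end{lemma}

\begin{proof}
If a good agent declares termination in phase $N$, then some good agent announced {\tt done} in phase $N$. By Lemma~\ref{lem:survey}, the variable $m$ of the latter is at least $n$. Hence $N>F(2m)\geq F(2n)$.

Let $N_0$ be the power of two with $n\leq N_0<2n$. By the first statement, the earliest good agent executes phase $N_0$, and in Part 1 of this phase it visits all nodes. So all good agents wake up at most $\gamma F(2n)$ rounds after it. For $N>F(2n)$ this is less than $\Delta=\gamma N$, and also $n\leq N$.
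\end{proof}

\begin{lemma}\label{lem:convinced}
Consider a regular phase. If some good agent is convinced, then all good agents are at the same node at the end of Part 3. If there are more than $f$ participants, then all good agents are convinced.
\end{lemma}

\begin{proof}
First suppose that $h>f$. By Theorem~\ref{th:assemble}, all participants begin Part 3 at one node $z$. By induction on the steps of Part 3, node $z$ is always crowded and the participants stay there. The view at any other node has only forged elements, so no other node is crowded. By Lemma~\ref{lem:search}, all good agents end the first search at $z$. They stay there during the second search and are convinced.

Now suppose that $h\leq f$. In each step all views together have at most $2f$ elements, so at most one node is crowded. A convinced agent spends the second search at one node, which is crowded in all its steps. By Lemma~\ref{lem:search}, all good agents end the search at this node.
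\end{proof}

We can now prove the main result of the paper. Recall that $\lambda$ is the $(f+1)$st smallest label of a good agent.

\begin{theorem}\label{th:main}
There is a polynomial $R$ with the following property. In every graph of size $n$, with at most $f$ Byzantine agents and a known fault bound $c\geq 0$, Algorithm {\tt Gather} achieves gathering
\begin{enumerate}
\item in time at most $(c+1)R(m+|\lambda|)$ and at cost at most $R(m+|\lambda|)$, if there are at least $f+1$ good agents and they are given a bound $m\geq n$;
\item in time at most $(c+1)R(n+|\lambda|)$ and at cost at most $R(n+|\lambda|)$, if there are at least $f+2$ good agents and they are given no bound on $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that any declaration is correct. Let $N$ be the smallest index of a phase in which some good agent declares termination. By Lemma~\ref{lem:regular} this phase is regular. Some good agent announced {\tt done} in it, and hence was convinced. By Lemma~\ref{lem:convinced}, all good agents are at one node at the end of Part 3. The tours of Part 4 are closed, so all good agents have the same destination in Part 5. By Lemma~\ref{lem:step}, they obtain the same view in the same round, and they all declare termination together.

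Next we bound the index of the phase in which this happens. Whenever we consider a phase below, we may assume that nobody has declared termination in an earlier one.

Case 1. A bound $m\geq n$ is given and there are at least $f+1$ good agents.

Let $N$ be the smallest power of two larger than $\max(F(2m),|\lambda|)$. Phase $N$ is regular by Lemma~\ref{lem:regular}, and it has more than $f$ participants because $\lambda<2^N$. By Lemma~\ref{lem:convinced}, all good agents are convinced and are at one node. They all announce {\tt done} in Part 5, and so they declare termination.

Case 2. No bound is given and there are at least $f+2$ good agents.

Let $N_1$ be the smallest power of two larger than $\max(F(2n),|\lambda|)$. As above, phase $N_1$ is regular, it has more than $f$ participants, and all good agents end its Part 3 at one node $v$. By Lemma~\ref{lem:primes}, for each participant there is a step of Part 4 in which it is the only participant whose label satisfies the congruence. If its variable $m$ is still undefined, it executes {\tt Survey} in this step. By property 4 of Lemma~\ref{lem:step}, the other good agents, of which there are at least $f+1$, stay at $v$ meanwhile. By Lemma~\ref{lem:survey}, the participant sets $m$. Since $P$ is increasing, after phase $N_1$ at least $f+1$ good agents have $m$ defined and $m\leq P(N_1)+1$.

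Let $N$ be the smallest power of two larger than $F(2P(N_1)+2)$. Then $N>N_1$, so phase $N$ is regular and has more than $f$ participants. All good agents are convinced in it and are at one node. At least $f+1$ of them announce {\tt done}, and so they all declare termination.

The index $N$ is polynomial in $m+|\lambda|$ in Case 1 and in $n+|\lambda|$ in Case 2. The time is at most $\gamma F(N)$. In a step, which lasts more than $\gamma\Lambda$ rounds, a good agent traverses at most $\Lambda$ edges. Hence the cost is at most $nF(N)$.
\end{proof}

Procedure {\tt Assemble} does not use the value of $f$. It follows that the agents need not know $f$ if they are given a bound $m$ on $n$ and a bound $b$ on the lengths of the good labels. It is then enough that the good agents outnumber the Byzantine ones. Indeed, each agent can spend its first $\gamma P(m)$ rounds exploring the graph, which wakes everybody up. It then executes {\tt Assemble} for the smallest power of two $N\geq\max(P(m),b)$, performs one more step without moving, and declares termination when it obtains the view. These steps form a regular phase, and Theorem~\ref{th:assemble} and Lemma~\ref{lem:step} apply with $f$ equal to the actual number of Byzantine agents.

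\section{Delay faults without a known bound}\label{sec:unknown}

Two good agents can meet when the fault bound is unknown, and they can meet with probability 1 when delay faults occur independently with a constant probability strictly between 0 and 1 \cite{CDLP}. Neither result extends to Byzantine gathering, because an agent that is delayed for a long time looks the same as one that only pretends to be.

\begin{proposition}\label{prop:imp}
Let $f\geq 2$ and $k\geq 1$, and let $G$ be any graph of size at least $k+2$, known to the agents. If the fault bound is unknown, then no algorithm achieves gathering in $G$ for all teams with at least $k$ good agents. Under random delay faults, no algorithm does so with probability~1.
\end{proposition}

\begin{proof}
Suppose that there is such an algorithm for an unknown fault bound. Place $k$ good agents and two Byzantine agents $a$ and $b$ at different nodes, give them different labels, and wake them all up in round 1. The good agents are never delayed. Agents $a$ and $b$ follow the algorithm, but behave as if each of their attempted moves failed. The good agents must declare termination in some round $t$.

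Now let $a$ and $b$ be good, and let all their attempted moves in the first $t$ rounds fail, with no other faults. This is allowed for $c=t$. Up to round $t$ the two executions are identical. So termination is declared while the good agents $a$ and $b$ are at different nodes, a contradiction.

For random faults, let $a$ and $b$ be Byzantine and behave as before. The good agents terminate with probability 1, so some pattern of their faults in the first $t$ rounds, for some $t$, leads to a declaration. If $a$ and $b$ are good, then with positive probability this pattern occurs and both $a$ and $b$ are delayed in all these rounds. In this event the declaration is wrong.
\end{proof}

The second execution in the proof is also allowed under unbounded adversarial faults, so the impossibility holds in that scenario as well.

\section{Conclusion}

We have shown that the smallest teams for which deterministic Byzantine gathering can be guaranteed, $f+1$ good agents for known size and $f+2$ for unknown size, can gather in polynomial time. This remains true under delay faults with a known bound, and for $f\geq 2$ some such bound must be known.

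Our algorithm is far from practical. The degree of its polynomial is driven by the depths of the two recursions, and it would be useful to form beacons without enumeration. Procedure {\tt Merge} goes through exponentially many hypotheses in its local computation, and we do not know whether this can be avoided. Finally, our time bound depends on the $(f+1)$st smallest good label, whereas with $5f^2+6f+2$ good agents the smallest one suffices \cite{BDL}. This leaves the following problem.

\begin{quotation}
What is the minimum number of good agents that permits deterministic Byzantine gathering, in graphs of known size $n$, in time polynomial in $n$ and in the length of the smallest label of a good agent?
\end{quotation}

\end{document}
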